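\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Veering triangulations are at most exponentially large}
\author{Claude}
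\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlak raised the problem of bounding the number of tetrahedra of a veering triangulation in terms of the underlying manifold. We prove that if a 3-manifold can be triangulated with $t$ tetrahedra, then each of its veering triangulations has at most $C^t$ tetrahedra, where $C$ is a universal constant. The same bound holds for the veering triangulation of a pseudo-Anosov flow without perfect fits on a closed 3-manifold with $t$ tetrahedra. In both settings exponential growth does occur. It follows that the existence of a veering triangulation is decidable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Agol \cite{Agol} showed that the mapping torus of a pseudo-Anosov homeomorphism, with its singular orbits removed, has a canonical ideal triangulation satisfying a local condition that he called \emph{veering}. Agol and Gu\'eritaud extended the construction to pseudo-Anosov flows without perfect fits; see \cite[Section 4]{LMT}. In the other direction, a veering triangulation produces pseudo-Anosov flows on most Dehn fillings of its manifold \cite[Theorem 5.1]{AT}. A veering triangulation $\V$ is thus a finite description of a flow, and its number of tetrahedra $|\V|$ is the length of that description.

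How large can $|\V|$ be on a given manifold? For layered triangulations there are bounds in terms of a dynamical quantity, the normalized dilatation \cite{Agol, AT}. Parlak \cite[Section 1.3]{Parlak} singled out the problem of finding a bound in terms of the manifold, as a way to tell whether it has veering triangulations and how many. She also ruled out a natural approach by constructing arbitrarily large veering triangulations with the same taut polynomial. Her examples live on Dehn fillings of one manifold, so hyperbolic volume does not bound $|\V|$ either.

\subsection{The main result}
We solve this problem.

\begin{mainthm}
There is a constant $C$ with the following property. If a compact orientable 3-manifold $M$ has a triangulation, ideal or not, with $t$ tetrahedra, then every veering triangulation of $M$ has at most $C^t$ tetrahedra.
\end{mainthm}

Nothing is assumed about the given triangulation, and the veering triangulation need not be layered. For instance, the size of a veering triangulation of a link complement is at most exponential in the crossing number. We do not compute a value of $C$. The exponential rate cannot be improved.

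\begin{theorem}\label{thm:sharp}
There are 3-manifolds $M_n$, $n\geq 1$, such that $M_n$ has a triangulation with $O(n)$ tetrahedra and a layered veering triangulation with at least $2^n$ tetrahedra.
\end{theorem}

\subsection{Flows on closed manifolds}
A flow on a closed manifold has its veering triangulation on the complement of the singular orbits, and these orbits are not known in advance. The bound holds nevertheless.

\begin{theorem}\label{thm:closed}
There is a constant $C$ with the following property. Let $\Psi$ be a pseudo-Anosov flow without perfect fits, with at least one singular orbit, on a closed oriented 3-manifold that has a triangulation with $t$ tetrahedra. Then the veering triangulation of $\Psi$ has at most $C^t$ tetrahedra.
\end{theorem}

Here too the exponential rate is optimal; see Corollary \ref{cor:sharp}. Theorem \ref{thm:closed} applies to every fibration of a closed oriented hyperbolic 3-manifold, with a constant independent of the fiber. For a fixed fiber, Lackenby and Purcell \cite{LP} estimated the triangulation complexity of a mapping torus in terms of its monodromy.

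\subsection{Connection to the finiteness conjecture}
Barthelm\'e, Tsang, and Zung \cite{BTZ} proved that a 3-manifold has finitely many veering triangulations. Using a theorem of Li \cite{Li}, they deduced that a closed 3-manifold has finitely many pseudo-Anosov flows without perfect fits. Further finiteness theorems, which allow perfect fits, are due to Gabai and Li \cite{GL} and to Bowden and Colin \cite{BC}. These proofs rest on the finiteness of tight contact structures or on a compactness argument. Some of them bound the number of flows, but to our knowledge none bounds the size of a veering triangulation. Existence has been settled for particular manifolds and families; see \cite{Hall, SS} and the account of Schmalian's work in \cite[Section 5]{Li}.

Our argument is independent of these results. It gives a new proof that there are finitely many veering triangulations of $M$, and it shows that they can be found.

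\begin{corollary}\label{cor:algorithm}
There is an algorithm that takes a triangulated compact orientable 3-manifold and lists all its veering triangulations up to combinatorial isomorphism. In particular, it is decidable whether there are any.
\end{corollary}

\begin{proof}
Fix an integer $C$ for which the Main Theorem holds, and list the veering triangulations with at most $C^t$ tetrahedra. Their manifolds are Haken, so one can decide which are homeomorphic to the given manifold \cite{Matveev}.
\end{proof}

\section{Veering triangulations, rows, and normal surfaces}\label{sec:background}

Throughout, $M$ is a compact, connected, oriented 3-manifold with a veering triangulation~$\V$. Its interior is hyperbolic of finite volume \cite{HRST}. As in \cite{Parlak}, the faces of $\V$ are cooriented. This loses nothing, because a veering triangulation without a coorientation has a double cover with one. Incidences between simplices are counted with multiplicity. \emph{All constants implied by the notation $O(\cdot)$ are universal.}

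\subsection{Veering triangulations}
Each tetrahedron of $\V$ has two top faces, which meet along the \emph{top diagonal}, and two bottom faces, which meet along the \emph{bottom diagonal}. The other four edges form its \emph{equator}. The edges of $\V$ are colored red and blue so that the colors alternate along each equator, with a handedness fixed by the orientation of $M$.

A tetrahedron is a \emph{toggle} if its diagonals have different colors, and a \emph{fan} otherwise. A fan has four \emph{majority} edges of the color of its diagonals, and two opposite \emph{minority} edges. A face has two majority edges of one color and one minority edge of the other. For a face of a fan the two meanings agree.

Let $\B$ be the dual spine and let $\Gamma$ be its 1-skeleton, directed upwards. We identify the vertices and edges of $\Gamma$ with the tetrahedra and faces of $\V$. Let $E$ be the set of edges of $\V$, each with an orientation. The 2-cells of $\B$, called \emph{sectors}, are indexed by $E$. Thus $H_2(M,\Gamma)=\zz^E$, and the coordinate of a class at $e$ is its intersection number with $e$.

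The corners of the tetrahedra triangulate $\partial M$. Each of these \emph{cusp triangles} has exactly one side whose endpoints have the same color. We call it the \emph{base}.

\begin{fact}[{\cite[Section 2]{FG}}]\label{fact:FG}\leavevmode
\begin{enumerate}
\item Every edge $e$ is the top diagonal of one tetrahedron and the bottom diagonal of one tetrahedron. These divide the other tetrahedra around $e$ into two sides. A side is either \emph{short}, consisting of one fan in which $e$ is a majority edge, or \emph{long}, consisting of a toggle, then zero or more fans in which $e$ is a minority edge, and then a toggle.
\item The bases form disjoint essential simple closed curves in $\partial M$, the \emph{ladderpoles}. They cut $\partial M$ into annuli, the \emph{ladders}. For each of its two boundary curves, a ladder contains a cusp triangle of a toggle with its base on that curve.
\end{enumerate}
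\end{fact}

The simplices of the universal cover $\widetilde\V$ correspond to rectangles in a bifoliated plane, the link space \cite{FSS}; see also \cite[Section 4]{LMT}. Let $I(x)$ be the nonempty set of vertical leaves that meet the interior of the rectangle of $x$. We need only the following features of this correspondence.

\begin{fact}\label{fact:link}
Let $\tau$ be a tetrahedron of $\widetilde\V$. Its vertices are four distinct cusps. If $x$ is a bottom face or the bottom diagonal of $\tau$, then $I(x)=I(\tau)$. If $x$ is a top face, then $I(x)\subset I(\tau)$. If $\tau$ is a toggle and $e_1,e_2$ are the minority edges of its top faces, then $I(e_1)\cap I(e_2)=\emptyset$.
\end{fact}

After passing to a cover of degree at most two, the edges can all be oriented from left to right in the link space \cite[Section 4]{ParlakAlex}. We then say that $\V$ is \emph{edge-oriented}. In that case opposite edges of an equator induce opposite orientations on it.

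\subsection{Rows and segments}\label{sec:rows}
Let $h$ be the number of toggles. The directed path in $\Gamma$ that runs through a long side of an edge $e$ is called a \emph{row around $e$}. Its faces have $e$ as their minority edge, and every face lies in exactly one row. Two rows begin and two rows end at each toggle. Two rows pass through each fan, one around each minority edge.

An edge of $\V$ is \emph{special} if it belongs to a toggle, and \emph{regular} otherwise. Let $E_0$ be the set of special edges, so that $|E_0|\le 6h$. By Fact \ref{fact:FG}(1), a regular edge has degree four and is a majority edge of four fans. A tetrahedron is \emph{special} if it is a toggle, or a fan with a special majority edge. An edge is a majority edge of at most four fans, so there are at most $25h$ special tetrahedra.

Cut the rows at the special tetrahedra and call the pieces \emph{segments}. A \emph{unit segment} is one that consists of a single face. Let $G$ be the 4-valent graph whose vertices are the special tetrahedra and whose edges are the segments. It has $O(h)$ edges and comes with a map $\iota\colon G\to\Gamma\subset M$. If $e\in E_0$, then the boundary of its sector is the image of a closed path $\widehat\partial e$ in $G$. Each segment occurs at most three times in these paths.

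Suppose that $\V$ is edge-oriented. Call a face \emph{positive} if its boundary orientation agrees with the orientation of its minority edge, and \emph{negative} otherwise. All faces of a row have the same sign, and the two rows through a fan have opposite signs. Hence the signs of the four faces around a regular edge alternate. Let $\rho$ be the 1-cochain on $\Gamma$ that is $1$ on positive faces and $0$ on negative faces. Then
\begin{equation}\label{eq:rho}
\rho \text{ vanishes on the boundary of every regular sector.}
\end{equation}

\begin{lemma}\label{lem:relation}
Suppose that $\V$ is edge-oriented, and let $g$ be a positive segment that is not a unit segment. There is a rational 1-cycle $c$ in $G$ such that $c-g$ is a combination of negative segments and unit segments, and $\iota c$ is the boundary of a combination of regular sectors.
\end{lemma}

\begin{proof}
Let $\varphi$ be a rational 1-cochain on $\Gamma$ that vanishes on negative segments, on unit segments, and on boundaries of regular sectors. By linear duality it suffices to show that $\varphi(g)=0$. The resulting chain $c$ is a cycle because $\iota$ is injective on vertices.

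Each tetrahedron that is not special lies in the interior of exactly one negative segment. So we may subtract from $\varphi$ the coboundary of a function vanishing on special tetrahedra, and arrange that $\varphi$ vanishes on every negative face. This does not change its values on segments. Now $\varphi$ takes the same value on the two positive faces around any regular edge.

Let $F$ be a positive face. The corner of $F$ between its majority edges is an edge of a ladderpole. Walk along this ladderpole. On passing a regular edge of $\V$ we move to the opposite face around it, which is positive and has the same value of $\varphi$. By Fact \ref{fact:FG}(2) we eventually reach a face with a special majority edge. That face is a unit segment, so $\varphi(F)=0$.
\end{proof}

\subsection{An angle assignment}
Strict angle structures on $\V$ exist \cite{HRST, FG}, but their angles are small near edges of high degree. We need uniform constants, and so we allow some angles to vanish.

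\begin{lemma}\label{lem:angles}
One can assign to every edge of every tetrahedron an angle in $[0,5\pi/6]$, an integer multiple of $\pi/24$, so that the following hold.
\begin{enumerate}
\item Opposite edges have equal angles, the angles of each cusp triangle sum to $\pi$, and the angles around each edge of $\V$ sum to $2\pi$.
\item Zero angles occur only at minority edges of fans. Call a fan \emph{flat} if it has a zero angle.
\item Every fan that is not special is flat.
\item Every ladderpole contains an edge, called its \emph{gate}, such that neither adjacent cusp triangle belongs to a flat fan.
\end{enumerate}
\end{lemma}

\begin{proof}
Give all edges of a toggle the angle $\pi/3$. In a fan, give $0$ to the minority edges, $\pi/3$ to the diagonals, and $2\pi/3$ to the remaining pair. By Fact \ref{fact:FG}(1) each side of an edge contributes $2\pi/3$, so (1) holds.

We now use a leading--trailing deformation, as in \cite{FG}. On each torus of $\partial M$ draw a simple closed curve that crosses every ladder once and visits every cusp triangle at most once. By Fact \ref{fact:FG}(2) we can make it leave each ladder through the base of a triangle of a toggle. These bases are the gates. In each triangle visited, add $\pi/24$ to the angle opposite the side of entry and subtract $\pi/24$ from the angle opposite the side of exit. Make the same changes at the opposite edges of the tetrahedron.

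This preserves (1). Indeed, the changes at a vertex of the cusp triangulation cancel over each passage through its star, and the changes at the opposite edges cancel over each crossing of a side. No angle changes by more than $\pi/6$. In a cusp triangle of a fan, the minority angle is opposite the base. So this angle never decreases, and it increases exactly when the curve enters the fan through a gate. Such a fan shares a face with a toggle and is therefore special.
\end{proof}

Let $G'$ be obtained from $G$ by splitting each flat vertex in two, one for each of its rows. The edges of $G'$ are again the segments.

Let $G_\partial\subset\partial M$ be the following graph. Its vertices are the cusp triangles of special tetrahedra. Its edges are the arcs into which these cut the core curves of the ladders, together with an arc across every base shared by two such triangles. It has $O(h)$ edges and maps to $G$, sending edges to edges. Let $G_\partial'$ be the subgraph formed by the core curves and the arcs across the gates. The map $G'_\partial\to G$ lifts to $G'$. The complementary regions of $G'_\partial$ in $\partial M$ are disks, and hence so are those of $G_\partial$.

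Let $X$ be obtained from $G$ by attaching the complementary disks of $G_\partial$. The attaching maps have total length $O(h)$, and $\iota$ extends to a map $X\to M$.

\begin{lemma}\label{lem:X}
Every loop in $G$ is freely homotopic in $X$ to the image of a loop in $G'$.
\end{lemma}

\begin{proof}
Let $\tau$ be a flat special fan. It suffices to join its two copies in $G'$ by a path whose image in $X$ is null-homotopic. Take a special majority edge $e$ of $\tau$, and go around $e$ from $\tau$ to the first toggle. This path meets only special tetrahedra, so it lifts to $G_\partial$ at each end of $e$. Homotope both lifts in $\partial M$, fixing endpoints, into $G'_\partial$. The ends of $e$ lie on different minority edges of $\tau$. So we obtain paths in $G'$ from the two copies of $\tau$ to the same toggle, and their images in $X$ are homotopic rel endpoints.
\end{proof}

\subsection{Normal surfaces}\label{sec:normal}
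Let $S$ be a compact oriented surface with a map to $M$ that takes $\partial S$ to reduced closed paths in $G$, with $L$ segments in total. Let $k\in\zz^E$ be its class in $H_2(M,\Gamma)$. As usual, $\chi_-(S)$ is the sum of $\max(0,-\chi)$ over the components of $S$.

Make the map transverse to $\V$. The components of the preimages of edges, faces, and tetrahedra will be called \emph{nodes}, \emph{arcs}, and \emph{regions}. We simplify $S$ by two moves.
\begin{itemize}
\item Cut each region along curves parallel to its boundary circles, and cap off by disks in its tetrahedron. Discard the closed components without nodes. These are spheres or lie in one tetrahedron.
\item If an arc joins two nodes on the same edge of its face, cancel the nodes by a homotopy.
\end{itemize}
Neither move changes $\partial S$ or $k$, or increases $\chi_-$. After finitely many moves all regions are disks and the second move is not available. We then call $S$ \emph{normal}. It need not be embedded.

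Two consecutive arcs in the boundary of a region are separated either by a node or by an interval of $\partial S$. In both cases we speak of a \emph{corner}, and in the second of a \emph{boundary corner}. The two arcs lie in different faces of the tetrahedron. We \emph{label} the corner by the common edge of these faces, and give it the angle $\theta$ of that edge. Following Casson and Lackenby \cite{Lackenby}, define the area of a region to be $\sum(\pi-\theta)-2\pi$, the sum being over its corners. A region is \emph{good} if it has area zero and is not a region in a special tetrahedron with a boundary corner. Otherwise it is \emph{bad}.

\begin{lemma}\label{lem:GB}
Let $S$ be normal. A good region is one of the following:
\begin{enumerate}
\item a triangle, labelled by the three edges at a vertex of its tetrahedron;
\item a quadrilateral in a flat fan, labelled by the four majority edges;
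\item a bigon in a flat fan, labelled twice by one minority edge.
\end{enumerate}
Boundary corners of good regions are labelled by minority edges of fans. The bad regions have $O(\chi_-(S)+L)$ corners in total.
\end{lemma}

\begin{proof}
The boundary of a region is a closed walk in the complete graph on the four faces of its tetrahedron. Give the edges of this graph the lengths $\pi-\theta\geq\pi/6$. A 3-cycle has length $2\pi$. A 4-cycle has length $2\pi+2\theta$, where $\theta$ is the angle of the omitted edges.

If the region has no boundary corner, then the walk does not backtrack. So it has length at least $2\pi$, with equality only in cases (1) and (2). Suppose that the region has a boundary corner and its tetrahedron is not special. There $\partial S$ follows a row through a flat fan, so the corner is labelled by a minority edge and contributes length $\pi$. The rest of the walk has length at least $\pi$, with equality only in cases (1) and (3). There are at most $L$ other regions, and each has area at least $-2\pi$.

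The angles around a node sum to $2\pi$. By Euler's formula, the total area is $-2\pi\chi(S)$ minus the sum of the angles of the boundary corners. Hence the positive areas sum to at most $2\pi(\chi_-(S)+L)$. A positive area is at least $\pi/24$, and a region of area $a$ has at most $12+6a/\pi$ corners. The bound follows.
\end{proof}

The lemma does not bound $k$, since $S$ may contain many good triangles. It does show that their number varies slowly along $\partial M$. On each torus of $\partial M$, walk once around a spanning tree of $G'_\partial$ and list the cusp triangles of toggles in the order of first visit. For a function $u$ on these $4h$ triangles, let $\var(u)$ be the sum of the absolute differences between consecutive values in these lists. For each $e\in E_0$ fix a toggle containing it, and let $(Du)_e$ be the value of $u$ on its triangle at the head of $e$ minus the value on its triangle at the tail.

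\begin{lemma}\label{lem:variation}
The restriction of $k$ to $E_0$ can be written as $Du+r$, where
\[\var(u)+\|r\|_1=O(\chi_-(S)+L).\]
\end{lemma}

\begin{proof}
We may assume that $S$ is normal. For a vertex $a$ of a tetrahedron $\tau$, let $u(\tau,a)$ be the number of good triangles in $\tau$ at $a$, counted with sign $+$ if cooriented towards $a$ and with sign $-$ otherwise. Every node on $e\in E_0$ gives one corner in the toggle fixed for $e$, and all good regions in a toggle are triangles. So $\|r\|_1$ is at most the number of corners of bad regions.

Consider two cusp triangles that share a side crossed by $G'_\partial$. This side is the corner of a face $F$ at a vertex $a$. Take an arc in $F$ with good regions on both sides. Its ends receive the same labels from both regions, because an end on $\partial S$ is labelled by the minority edge of $F$. Suppose that these labels are the two edges of $F$ at $a$. Then neither region is a bigon. Neither is a quadrilateral, for then the shared side would be a base of a flat fan, and $G'_\partial$ crosses no such base. So both are triangles at $a$, of the same sign.

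Therefore the values of $u$ on the two cusp triangles differ by at most the number of arcs in $F$ that border a bad region. A face has three corners, and our walk crosses each at most twice. Lemma \ref{lem:GB} now bounds $\var(u)$.
\end{proof}

\section{The exponential bound}\label{sec:main}

Say that $M$ is \emph{dominated by $t$ tetrahedra} if there is a map $f\colon(M',\partial M')\to(M,\partial M)$ of nonzero degree, where $M'$ is a compact oriented 3-manifold triangulated with at most $t$ tetrahedra. In that case $\vol(M)=O(t)$, by comparing simplicial volumes. We prove the following form of the Main Theorem, which will also be used for closed manifolds.

\begin{theorem}\label{thm:dominated}
If $M$ is dominated by $t$ tetrahedra, then $|\V|\leq e^{O(t)}$.
\end{theorem}

\subsection{The strategy}
We have to bound the number of segments and their lengths. Applying $\rho$ to the cycle of Lemma \ref{lem:relation} expresses the length of a positive segment in terms of the coefficients of that cycle. So we need such a cycle with small coefficients. We will find it by Cramer's rule, in a 2-complex of size $O(t)$ that contains $G$ and carries the homology of $M$. Lemma \ref{lem:variation} controls how the 2-chains of that complex meet the special edges.

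To build the complex we must know that $G'$ is short in the hyperbolic metric. This is the first step. A nearly geodesic surface meets a closed geodesic in proportion to its length. Once the surface is normal, it meets $G'$ only in its bad regions, and there are few of these.

\subsection{Hyperbolic lengths of rows}
We use the surfaces of Kahn and Markovi\'c \cite{KM} in the following form. Their equidistribution is proved in \cite[Section 5.3]{Labourie}, \cite{LN}, and \cite{AlAssal}, and the curvature estimate is from \cite{Seppi}.

\begin{fact}\label{fact:KM}
Let $N$ be a closed oriented hyperbolic 3-manifold. There are closed oriented immersed surfaces $\Sigma_j\to N$, with $\pi_1$-injective components, whose principal curvatures tend uniformly to zero and whose normalized area measures on the bundle of tangent 2-planes of $N$ converge to the normalized volume measure.
\end{fact}

Let $\gamma$ be an essential loop in $N$, with translation length $\ell(\gamma)$, and let $\Sigma\to N$ be a closed oriented surface. In the cover of $N$ with group $\langle\gamma\rangle$, take the algebraic intersection number of the closed lift of $\gamma$ with each component of the preimage of $\Sigma$. Let $J(\gamma,\Sigma)$ be the sum of the absolute values. It is a homotopy invariant, and spheres contribute nothing to it. We have
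\begin{equation}\label{eq:crofton}
\liminf_{j\to\infty}\frac{J(\gamma,\Sigma_j)}{|\chi(\Sigma_j)|}\geq\frac{\pi\,\ell(\gamma)}{\vol(N)}.
\end{equation}
This is Crofton's formula; compare \cite[Section 3]{MN}. Indeed, the lifts of $\Sigma_j$ that meet a fixed ball are uniformly close to geodesic planes, both on that ball and at infinity. So the counting measure on lifts, divided by $\area(\Sigma_j)\sim2\pi|\chi(\Sigma_j)|$, converges to the invariant measure on planes with area density $1/\vol(N)$. For that measure, the planes crossing a geodesic segment of length $\ell$ have mass $\ell/(2\vol(N))$.

Conversely, let $\gamma$ be a geodesic link of total length $\ell$. For large $j$, the surface $\Sigma_j$ can be moved to meet $\gamma$ transversely in $O(\ell\,|\chi(\Sigma_j)|/\vol(N))$ points. To see this, foliate a very thin tube around $\gamma$ by parallel copies of $\gamma$. The proportion of the area of $\Sigma_j$ in the tube tends to the proportion of the volume. The coarea formula then gives the bound for some copy, and an isotopy of $N$ moves that copy to $\gamma$.

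\begin{proposition}\label{prop:weights}
There are weights $w(g)\geq0$ on the segments, with sum $O(\vol(M))$, such that every closed edge path $\gamma$ in $G'$ satisfies $\ell(\gamma)\leq w(\gamma)$. Here $\ell(\gamma)$ is the translation length in $M$, and $w(\gamma)$ is the sum of the weights along $\gamma$.
\end{proposition}

A version of Fact \ref{fact:KM} for cusped manifolds appears in \cite{JVP}. We use Dehn filling instead, so that only the closed case is needed.

\begin{proof}
In this proof $K$ denotes constants that may depend on $\V$ and $\gamma$, but not on $i$. Choose a basis $\mu,\lambda$ for each cusp, and let $N_i$ be the filling of every cusp along $\mu\lambda^i$. For large $i$ it is hyperbolic, and the cores are geodesics of length at most $Ki^{-2}$. Volumes and translation lengths in $N_i$ converge to those in $M$ \cite{NZ}.

There are countably many paths $\gamma$. By the discussion above and a diagonal argument, there are surfaces $\Sigma_i\to N_i$ from Fact \ref{fact:KM} that meet the cores in $m_i\leq Ki^{-2}|\chi(\Sigma_i)|$ points and satisfy
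\begin{equation}\label{eq:lower}
\liminf_{i\to\infty} J(\gamma,\Sigma_i)/|\chi(\Sigma_i)|\geq\pi\,\ell(\gamma)/\vol(M)
\end{equation}
whenever $\ell(\gamma)>0$. Remove $m_i$ meridian disks from $\Sigma_i$. Homotope the new boundary curves through $G_\partial$ to reduced paths in $G$, each of length at most $Ki$. Then make the surface normal, and call it $S_i$. The surgeries involved are along null-homotopic curves, and $N_i$ is aspherical. So capping off $S_i$ gives a surface homotopic to $\Sigma_i$, together with some spheres.

Let $b_i(g)$ be the number of corners of bad regions of $S_i$ in the tetrahedra that $g$ meets, including its endpoints. Since $i\,m_i=o(|\chi(\Sigma_i)|)$, Lemma \ref{lem:GB} gives $\sum_g b_i(g)=O(|\chi(\Sigma_i)|)$ for large $i$.

We now position $S_i$ and $\gamma$. Let $U$ be a thin neighborhood of the edges and cusps of $\V$, disjoint from $\Gamma$. Push $\partial S_i$ into $U$ so that it crosses each face next to the minority edge. Draw every arc in $U$, with an arc between different edges of a face passing around their common vertex. Then good triangles and bigons can be drawn in $U$. In each flat fan move the two rows slightly apart, towards their minority edges. A good quadrilateral can be drawn between them. After this, $G'$ misses all good regions.

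A bad region with $n$ corners has algebraic intersection $O(n)$ with each passage of $\gamma$ through its tetrahedron. Each cap is made of a meridian disk and $i+1$ fixed homotopies of $\mu$ and $\lambda$, so it meets $\gamma$ at most $Ki$ times. Hence, for a universal constant $C_1$,
\[J(\gamma,\Sigma_i)\leq C_1\sum_{g\in\gamma}b_i(g)+Ki\,m_i.\]
Pass to a subsequence along which every $b_i(g)/|\chi(\Sigma_i)|$ converges, and let $w(g)$ be the limit multiplied by $C_1\vol(M)/\pi$. The proposition follows from \eqref{eq:lower}.
\end{proof}

The next lemma turns this into a statement about individual segments. Its proof is the usual search for a maximally stretched loop; compare \cite{GK}.

\begin{lemma}\label{lem:stretch}
There is a universal constant $C_0$ with the following property. Let $H\to M$ be a map of a finite graph, each component of which has non-elementary image in $\pi_1(M)$. Let $w\geq0$ be weights on its edges, with $\ell(\gamma)\leq w(\gamma)$ for all closed edge paths $\gamma$. Then the map is homotopic to one that takes each edge $g$ to a geodesic of length at most $w(g)+C_0$.
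\end{lemma}

\begin{proof}
Among homotopic maps with geodesic edges, minimize $\delta=\max_g(\operatorname{length}(g)-w(g))$. The minimum exists because the images are non-elementary. Call an edge \emph{tight} if it attains the maximum, and choose a minimizer with the fewest tight edges. Suppose that $\delta>C_0$.

Every end of a tight edge makes an angle of at least $\pi/2$ with some end of a tight edge at the same vertex. Otherwise, moving the vertex in the direction of the first end would shorten all tight edges there. So there is a closed path $\gamma$ of tight edges, say $n$ of them, with all angles at least $\pi/2$. Its edges are longer than $C_0$. For large $C_0$, the standard estimate for broken geodesics in $\hh^3$ gives $\ell(\gamma)\geq\operatorname{length}(\gamma)-C_2n$, where $C_2$ is universal. If also $C_0\geq C_2$, then $\ell(\gamma)>w(\gamma)$, a contradiction.
\end{proof}

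The lemma applies to $G'$, and to the graph formed by the toggles and rows. Indeed, each component of either graph contains a toggle. The ladders through the four cusp triangles of this toggle give closed paths of rows. They represent parabolic elements with distinct fixed points, by Fact \ref{fact:link}.

\subsection{The number of toggles}
Rows branch at a definite rate, while balls in $\hh^3$ grow at a bounded rate. So rows cannot be too short on average.

\begin{lemma}\label{lem:toggles}
We have $h=O(\vol(M))$.
\end{lemma}

\begin{proof}
Let $\tau$ be a toggle of $\widetilde\V$, and let $e_1,e_2$ be as in Fact \ref{fact:link}. Follow the row around $e_i$ from $\tau$, and then take the row that begins with the top face containing $e_i$. This face is a bottom face of the tetrahedron with bottom diagonal $e_i$. So every tetrahedron $\tau'$ that can be reached afterwards by a directed path has $I(\tau')\subset I(e_i)$. Since $I(e_1)$ and $I(e_2)$ are disjoint, any given toggle is unreachable after at least one of the four directed paths of two rows from $\tau$. It follows that a uniformly random directed path of $2n$ rows from $\tau$ ends at a given toggle with probability at most $(3/4)^n$.

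Let $W=\sum_g w(g)$ and fix $s\geq1$. Apply Lemma \ref{lem:stretch} to the graph whose vertices are the toggles and whose edges are the directed paths of at most $2s$ rows. We obtain an equivariant placement of the toggles of $\widetilde\V$ in $\hh^3$, in which the endpoints of any such path $\gamma$ are at distance at most $w(\gamma)+C_0$.

Start at a lift of a uniformly random toggle of $\V$ and follow $2sn$ random rows. At each step all $2h$ rows are equally likely, so the expected weight is $snW/h$. With probability at least $1/2$ the path ends within distance $R=2snW/h+nC_0$ of its start. A ball of radius $R$ around a toggle contains at most $Ke^{2R}$ toggles, where $K$ does not depend on $n$. Thus $1/2\leq Ke^{2R}(3/4)^{sn}$. Letting $n\to\infty$ and then $s\to\infty$ gives $\log(4/3)\leq4W/h$. Now use Proposition \ref{prop:weights}.
\end{proof}

From now on $M$ is dominated by $t$ tetrahedra. By Proposition \ref{prop:weights} and Lemmas \ref{lem:stretch} and~\ref{lem:toggles},
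\begin{equation}\label{eq:short}
G'\text{ has }O(t)\text{ edges and can be homotoped to have total length }O(t).
\end{equation}

\subsection{A small complex containing $G$}
Call an integer matrix \emph{tame} if it has $O(t)$ rows and columns and all its minors have absolute value at most $e^{O(t)}$. Products and juxtapositions of boundedly many tame matrices are tame, by the Cauchy--Binet and Laplace formulas. A minor is at most the product of the $\ell^1$-norms of its rows. So a matrix of size $O(t)$ is tame if the absolute values of its entries sum to $O(t)$.

\begin{proposition}\label{prop:Y}
There are a 2-complex $Y\supset G$, a map $Y\to M$ extending $\iota$, and a set of \emph{distinguished} loops among the edges of $Y$ outside $G$, with the following properties.
\begin{enumerate}
\item $Y$ has $O(t)$ cells. Each 2-cell has at most three sides, and each side is an edge or a power of a distinguished loop.
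\item The boundary matrix $C_2(Y)\to C_1(Y)$ is tame.
\item The map $H_2(Y;\qq)\to H_2(M;\qq)$ is onto, and every 1-cycle of $G$ that bounds rationally in $M$ bounds rationally in $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the 2-skeleton $T$ of $M'$, mapped to $M$ by $f$. Since $\deg f\neq0$, the first half of (3) holds. Call a subgraph of the complex \emph{faithful} if each of its 1-cycles that bounds rationally in $M$ bounds rationally in the complex. If every cycle of a subgraph is homologous into a faithful subgraph, then it is faithful too. We add cells in four steps.

\emph{Step 1: a net.} Fix a small Margulis constant. Let $M_0$ be obtained from $M$ by removing the cusp neighborhoods and those Margulis tubes whose radius is at least $1$. The injectivity radius of $M$ on $M_0$ has a universal positive lower bound. So do the systoles of the flat boundary tori $T_j$ of $M_0$, and these tori have disjoint product neighborhoods of universal width. For a small universal $\varepsilon$, take a maximal $\varepsilon$-separated subset of $M_0$, and join points at distance at most $5\varepsilon$ by geodesics. The resulting graph $\N$ has $O(t)$ edges, and $O(1)$ of them meet any $\varepsilon$-ball. A path of length $l$ in $M_0$ is shadowed by a path of $O(1+l)$ edges of $\N$.

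Push $f(\partial M')$ deep into the cusps and straighten $f$. The straight triangles have total area $O(t)$, and the straight tetrahedra have total volume $O(t)$. Move the vertices of $\N$ independently and uniformly at random within distance $\varepsilon/10$. The expected number of preimages of vertices is $O(t)$, and so is the expected number of crossings of edges with triangles. Fix a generic position where both bounds hold.

Add $\N$ to the complex. For each preimage of a vertex $v$, add an edge from $v$ to a vertex of the tetrahedron containing that preimage. The preimage of an edge $a$ of $\N$ is an oriented 1-manifold. Push each of its components into the 1-skeleton of $T$. For a component that is an arc, attach a 2-cell along the resulting path, the two new edges at its ends, and the edge $a$ if its ends lie over different ends of $a$. For a circle, attach a 2-cell along the resulting loop. All these loops are null-homotopic in $M$, and their total length is $O(t)$.

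Let $c$ be a cycle in $\N$. Summing the new cells over $c$ shows that $(\deg f)c$ is homologous to the cycle $f^{-1}(c)$ pushed into $T$. If $c$ bounds rationally in $M$, then $f^{-1}(c)$ bounds rationally in $M'$, by Poincar\'e duality. So $\N$ is faithful.

\emph{Step 2: the tori.} Let $\N_j$ be the connected subgraph of $\N$ spanned by the vertices originally within $\varepsilon$ of $T_j$. If it has $n_j$ vertices, then $\sum n_j=O(t)$. Choose a base vertex and a spanning tree of $\N_j$. Add a \emph{spoke} from the base vertex to every other vertex, parallel to the path in the tree, using one triangle for each edge of the tree.

The torus $T_j$ has area $O(n_j)$, so a shortest basis of its fundamental group has length $O(n_j)$. Add distinguished loops $x_j,y_j$ at the base vertex representing this basis. Add two cells of perimeter $O(n_j)$ that identify them with loops in $\N_j$. The union $\N'$ of $\N$, the spokes, and the distinguished loops is faithful. A path of length $l$ on $T_j$ is represented in $\N'$ by a spoke, then $x_j^py_j^q$, then a spoke, where $|p|+|q|=O(l+n_j)$.

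\emph{Step 3: the graph $G'$.} Realize $G'$ by geodesics as in \eqref{eq:short}, missing the cores of the tubes. Let $d_j$ be the greatest depth that it reaches beyond $T_j$. No component of $G'$ is contained in a cusp or a tube, so $\sum d_j=O(t)$. Project the parts beyond $T_j$ radially to $T_j$. A geodesic arc of length $l$ projects to a path of length $O((1+l)e^{d_j})$. Let $m_j$ be the sum of $1+l$ over these arcs. Distinct lifts of the removed parts are convex and a definite distance apart, so $\sum m_j=O(t)$.

Thus $G'\to M$ is homotopic to a map into $\N'$ that takes the edges to words with $O(t)$ sides in total. Attach the mapping cylinder of this map. Then $G'$ is faithful. The absolute values of all exponents of $x_j$ and $y_j$ in the complex sum to $O(1+m_j(e^{d_j}+n_j))$.

\emph{Step 4: the graph $G$.} Identify pairs of vertices of $G'$ to form $G$, and attach the 2-cells of $X$. By Lemma \ref{lem:X}, $G$ is faithful. Finally, subdivide the 2-cells by diagonals until each has at most three sides.

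This gives (1) and (3). The rows of the boundary matrix indexed by $x_j$ and $y_j$ have $\ell^1$-norm at most $e^{O(m_j+d_j+n_j)}$, and the norms of the other rows sum to $O(t)$. This gives~(2).
\end{proof}

\subsection{The lengths of segments}
Lemma \ref{lem:variation} gives a decomposition for each surface separately, and not a linear one. The following volume estimate makes up for this.

\begin{lemma}\label{lem:minors}
Let $Z\subset\zz^n$ be the kernel of a tame matrix, let $\Phi\colon Z\to\zz^m$ be a homomorphism, and let $A$ be a tame matrix with $m$ rows. Suppose that for each $z\in Z$ we have $\Phi(z)=Ay$ for some real vector $y$ with $\|y\|_1=O(\|z\|_1)$. Then all maximal minors of a basis matrix of the lattice $\{(z,\Phi(z)):z\in Z\}$ have absolute value at most $e^{O(t)}$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $Z$, and extend $\Phi$ to its real span. The covolume of $Z$ equals that of the lattice of integer vectors orthogonal to it, so it is at most $e^{O(t)}$. Fix $r$ of the $n+m$ coordinates, and let $p(z)\in\rr^r$ list these coordinates of $(z,\Phi(z))$. The corresponding minor is, up to sign, the covolume of $Z$ times the Jacobian of $p$.

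The Euclidean ball of radius $n^{-1/2}$ in the span of $Z$ has volume at least $(2/n)^r$, and $\|z\|_1\leq1$ on it. Consider the columns of the block diagonal matrix $\mathrm{Id}\oplus A$, restricted to the chosen coordinates, together with their negatives. By hypothesis, $p$ maps the ball into an $O(1)$ multiple of the convex hull of these $O(t)$ vectors. That hull is covered by $e^{O(t)}$ simplices spanned by the origin and $r$ of the vectors, each of volume at most $e^{O(t)}/r!$. So the Jacobian is at most $e^{O(t)}n^r/r!\leq e^{O(t)}e^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dominated}]
A double cover of $M$ is dominated by $2t$ tetrahedra, so we may assume that $\V$ is edge-oriented. Let $Z$ be the group of integral 2-chains of $Y$ whose boundary lies in $G$. It is the kernel of a tame matrix. For $z\in Z$, let $k(z)\in\zz^E$ be its class in $H_2(M,\Gamma)$, and let $k_0(z)$ be the restriction of $k(z)$ to $E_0$.

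Consider the graph whose vertices are the tori of $\partial M$ and whose edges are the elements of $E_0$, and fix a spanning forest. For a cochain $k_0\in\zz^{E_0}$ on this graph, let $Pk_0$ be the cohomologous cochain that vanishes on the forest. The matrix $P$ records the fundamental cycles of the forest, so all its minors are $0$ or $\pm1$. Define
\[\Phi(z)=\partial z-\widehat\partial Pk_0(z)\in C_1(G).\]
The coboundary $k_0(z)-Pk_0(z)$ is the restriction to $E_0$ of a 2-cycle $s$ of $\B$, namely a combination of the classes of the boundary tori. Hence $\iota\Phi(z)$ is the boundary of the regular part of $k(z)-s$. By \eqref{eq:rho},
\begin{equation}\label{eq:key}
\rho(\iota\Phi(z))=0\qquad\text{for all }z\in Z.
\end{equation}

We check the hypothesis of Lemma \ref{lem:minors}. Given $z$, take $\|z\|_1$ oriented polygons mapping to its cells. For each edge that is not distinguished, glue cancelling sides in pairs. For each distinguished loop, glue all the sides that are powers of it to the sides of one more polygon. Their exponents sum to zero, so this polygon can be mapped into the loop. We obtain an oriented surface $S$ representing $z$, with boundary in $G$ and $\chi_-(S)+L=O(\|z\|_1)$. Tighten its boundary paths and cap off the trivial ones. Lemma \ref{lem:variation} gives $k_0(z)=Du+r$ with $\var(u)+\|r\|_1=O(\|z\|_1)$.

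Let $u'$ be the vector of consecutive differences of $u$, so that $\|u'\|_1=\var(u)$. Let $Q$ be the matrix that forms partial sums in each list. Its minors are $0$ or $\pm1$. The function $u-Qu'$ is constant on each torus, so $PD$ kills it. Therefore
\[\Phi(z)=\partial z-\widehat\partial PDQ\,u'-\widehat\partial P\,r.\]
The matrices $\widehat\partial$ and $D$ are tame because $h=O(t)$. So the hypothesis holds for the tame matrix $A=[\,\mathrm{Id}\mid\widehat\partial PDQ\mid\widehat\partial P\,]$.

Now let $g$ be a positive segment with $|g|\geq2$ faces. Take $c$ from Lemma \ref{lem:relation}, so that $\iota c=\partial k$ for some $k$ supported on regular edges. By Proposition \ref{prop:Y}(3) there is a rational chain $z$ with $\partial z=c$, and after adding a 2-cycle of $Y$ we have $k(z)=k$. Then $\Phi(z)=c$.

Among the vectors in the real span of the graph of $\Phi$ whose support contains $g$ and lies in the support of $(z,c)$, choose one $(z',c')$ of minimal support. No nonzero vector of this span has its support strictly inside that of $(z',c')$, since subtracting a multiple of it would contradict minimality. By Cramer's rule we can scale $(z',c')$ so that its nonzero entries are, up to sign, maximal minors as in Lemma \ref{lem:minors}. They are then integers of size at most $e^{O(t)}$.

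Apart from $g$, every positive segment in the support of $c'$ is a unit segment. So \eqref{eq:key} says that $c'_g|g|$ is minus a sum of $O(t)$ entries of $c'$. Since $c'_g$ is a nonzero integer, $|g|\leq e^{O(t)}$. There are $O(t)$ segments and $O(t)$ toggles, and every fan lies on a positive segment. Hence $|\V|\leq e^{O(t)}$.
\end{proof}

Truncating and subdividing an ideal triangulation with $t$ tetrahedra gives an ordinary triangulation with $O(t)$ tetrahedra. Taking $f$ to be the identity in Theorem \ref{thm:dominated} therefore proves the Main Theorem.

\section{Flows on closed manifolds}

Theorem \ref{thm:closed} follows from Theorem \ref{thm:dominated} and the next proposition.

\begin{proposition}\label{prop:drill}
Let $\Psi$ be as in Theorem \ref{thm:closed}, on a closed manifold $N$ with $t$ tetrahedra. Then the exterior $M$ of its singular orbits is dominated by $O(t)$ tetrahedra.
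\end{proposition}

We will move the vertices of the triangulation onto singular orbits and replace its edges by canonical paths that avoid these orbits.

\subsection{Canonical paths}
Let $\PP$ be the orbit space of $\Psi$, a plane on which $\pi_1(N)$ acts. Let $\PP^\circ$ be obtained by blowing up each singular point to a boundary circle. The cover of $M$ with deck group $\pi_1(N)$ is homotopy equivalent to $\PP^\circ$, respecting boundaries. Since $\Psi$ has no perfect fits, the leaf space of the stable foliation of $\PP$ is Hausdorff, and so is a real tree \cite{Fenley}. Its branch points are the singular leaves. Each contains one singular point, and its $p\geq3$ prongs divide $\PP$ into $p$ \emph{wedges}.

For distinct singular points $x,y$ we define paths $\lambda^+(x,y)$ and $\lambda^-(x,y)$ in $\PP^\circ$ between their circles. Join $x$ to $y$ by finitely many stable and unstable arcs. Their images cover the interval from $x$ to $y$ in the tree. So this interval is a finite concatenation of images of unstable arcs without singular points in their interiors. Connect consecutive arcs along stable leaves, and connect the first and last arcs to $x$ and $y$ in the same way. If a connecting leaf between two arcs is singular, go along it to the circle, pass around the circle from the wedge containing $x$ to the wedge containing $y$, and go out again. Take the way around that crosses fewer prongs. In case of a tie, go counterclockwise for $\lambda^+$ and clockwise for $\lambda^-$.

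The homotopy classes of these paths do not depend on the choices. To see this, blow up only a finite set $F\supset\{x,y\}$ of singular points. The prongs of $F$ cut the resulting surface into simply connected pieces, so a homotopy class is determined by the sequence of prongs crossed. For $\lambda^\pm(x,y)$ this sequence is given by the rule above, applied in order to \emph{every} point of $F$ whose leaf separates $x$ from $y$. Indeed, a singular leaf met in the interior of an unstable arc is crossed in one prong, and that is the shorter way because $p\geq3$. Paths that are homotopic for every $F$ are homotopic in $\PP^\circ$.

This description shows that the paths are equivariant and that $\lambda^\pm(y,x)$ is the reverse of $\lambda^\mp(x,y)$. It also shows that if the leaf of $z$ separates $x$ from $y$, then $\lambda^\pm(x,y)$ is the concatenation of $\lambda^\pm(x,z)$, an embedded arc of the circle of $z$, and $\lambda^\pm(z,y)$.

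Let $F$ be a set of at most four singular points. Their leaves span a finite tree, whose vertices are these leaves and at most two further branch points. Form a graph $H_F$ by replacing each vertex of this tree with its circle, and each edge with two edges representing $\lambda^+$ and $\lambda^-$. It maps to $\PP^\circ$ and carries the paths $\lambda^\pm(x,y)$ for all $x,y\in F$. For $F'\subset F$ there is a map $H_{F'}\to H_F$ that respects the circles and these paths, and commutes with the maps to $\PP^\circ$ up to homotopy. Up to combinatorial isomorphism there are only $O(1)$ such systems of graphs and maps.

\subsection{A fundamental cycle}
Let $W$ be $M$, $\PP^\circ$, or some $H_F$ with $|F|\geq2$. In the last case $\partial W$ denotes the union of the circles. Let $\Delta$ be the set of components of the preimage of $\partial W$ in the universal cover. Let $C_n^\Delta(W)$ be the free abelian group on the $\pi_1(W)$-orbits of nonconstant $(n+1)$-tuples in $\Delta$. It has the usual boundary map, with constant tuples set to zero. Homotopic maps of pairs induce the same chain map.

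This complex computes $H_*(W,\partial W)$. Indeed, truncate the full simplex on $\Delta$ by requiring all barycentric coordinates to be at most $2/3$. The result is convex, and so is each truncation face. The group $\pi_1(W)$ acts freely on it, since it is torsion-free and distinct elements of $\Delta$ have trivial common stabilizer. So the quotient pair is homotopy equivalent to $(W,\partial W)$, and the claim follows by excision.

\begin{proof}[Proof of Proposition \ref{prop:drill}]
Subdivide the triangulation of $N$ barycentrically, so that its simplices are ordered. Assign equivariantly to each vertex $v$ of the universal cover a singular point $x(v)$. Let $C_*$ be the simplicial chain complex of the universal cover relative to its vertices. We define an equivariant chain map $\varphi\colon C_*\to C^\Delta_*(\PP^\circ)$ on one simplex from each orbit. For a given simplex let $F$ be the set of points assigned to its vertices. If $|F|=1$, the simplex is sent to zero.

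Send an edge $vv'$ to $\lambda^+(x(v),x(v'))+\lambda^-(x(v),x(v'))$. For a triangle $\sigma$, the chain $\varphi(\partial\sigma)$ comes from $C_1^\Delta(H_F)$. There it is null-homologous, because every edge of $H_F$ outside the circles is traversed once in each direction. Let $\varphi(\sigma)$ be the image of a filling that depends only on the combinatorial type. For a tetrahedron $\sigma$, the chain $\varphi(\partial\sigma)$ is then the image of a 2-cycle in $C_*^\Delta(H_F)$. This cycle bounds because $H_F$ is a graph, and again we choose a filling that depends only on the combinatorial type. Thus $\varphi$ takes every simplex to a sum of $O(1)$ tuples.

Both $C_*$ and $C_*^\Delta(\PP^\circ)$ are complexes of free $\pi_1(N)$-modules with homology only in degree one. Their first homology groups consist of the formal combinations, with coefficient sum zero, of vertices and of singular points respectively. On these groups $\varphi$ induces twice the map $v\mapsto x(v)$. This determines $\varphi$ up to equivariant chain homotopy. The coinvariants of $C_*^\Delta(\PP^\circ)$ are $C^\Delta_*(M)$. So on coinvariants $\varphi$ induces twice the map
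\[H_3(N,\text{vertices})\to H_3(N,\text{singular orbits})\cong H_3(M,\partial M)\]
obtained by sliding the vertices onto their orbits. Hence $2[M,\partial M]$ is represented by an integral cycle of $O(t)$ tuples.

Truncating and subdividing gives a singular relative cycle with $O(t)$ simplices. Glue cancelling faces in pairs. The resulting oriented pseudomanifold is a manifold away from its vertices, and its boundary maps to $\partial M$. Slide the images of all vertices to $\partial M$, and remove small neighborhoods of the vertices. We obtain a compact oriented 3-manifold with $O(t)$ tetrahedra and a map of degree two to $(M,\partial M)$. Some component has nonzero degree.
\end{proof}

\section{Exponentially large veering triangulations}

The examples are torus bundles with a closed orbit removed. The orbit is exponentially long, but it is a simple curve on a fixed surface, like the torus knots in the Lorenz template~\cite{BW}.

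\subsection{The orbits}
Choose coordinates on the torus $T^2$ in which $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ expands horizontally and contracts vertically. Let $R$ be a small closed rectangle missing the origin. For a large power $f$ of this map, there are disjoint subrectangles $R_0,R_1\subset R$ of full height that $f$ maps to subrectangles of $R$ of full width. Take $R_0$ to the left of $R_1$. On each of them $f$ is affine and increasing in both coordinates. We fix $f$ and $R$ once and for all.

Let $0<p<q$ be coprime. There is a periodic orbit $x_0,\ldots,x_{q-1}$ with $f(x_i)=x_{i+p}$, indices taken modulo $q$, such that $x_i\in R_0$ for $i<q-p$ and $x_i\in R_1$ otherwise. Let $M_{p,q}$ be the mapping torus of $f$ with neighborhoods of this orbit and of the orbit of the origin removed. It has a layered veering triangulation $\V_{p,q}$. The edges of $\V_{p,q}$ are the $f$-orbits of straight segments between punctures that span a rectangle with no puncture inside \cite{Gueritaud}.

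The points $x_0,\ldots,x_{q-1}$ are monotone in both coordinates. Indeed, iterating $f$ on a pair $(x_i,x_{i+1})$ with $i<q-1$ preserves its horizontal order until it becomes $(x_{q-p-1},x_{q-p})\in R_0\times R_1$. Iterating $f^{-1}$ preserves its vertical order until it becomes $(x_{p-1},x_p)\in f(R_1)\times f(R_0)$. After reflecting the vertical coordinate if necessary, all segments in $R$ between these points have positive slope.

\begin{lemma}\label{lem:large}
There is a constant $c>0$ such that $|\V_{p,q}|\geq cq$ for all $p,q$.
\end{lemma}

\begin{proof}
Work in the plane. Any rectangle can be brought to bounded aspect ratio by a power of $f$, without changing its area. So a rectangle with no lift of the origin inside has area at most a constant $a$. Moreover, a segment of negative slope between two punctures spans a rectangle of area at least a constant $b>0$. Otherwise some iterate of it would be so short that both ends lay in one lift of $R$.

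Fix a lift of $x_0$ and a quadrant of negative slope at it. List the edges leaving $x_0$ in this quadrant by decreasing width $w_i$ and increasing height $h_i$. The rectangle of width $w_i$ and height $h_{i+1}$ in this quadrant has no puncture inside, so $w_i/w_{i+1}\leq a/b$. The first return map $f^q$ multiplies widths by $\lambda^q$, where $\lambda$ is the dilatation of $f$. So these edges represent at least $q\log\lambda/\log(a/b)$ distinct ends of edges of $\V_{p,q}$. Finally, $\V_{p,q}$ has as many tetrahedra as edges.
\end{proof}

\subsection{Small triangulations}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
View the mapping torus as $T^2\times[0,1]$ with $(x,1)$ glued to $(f(x),0)$. Let $d$ be the diagonal of $R$ of positive slope, and put $d_i=d\cap R_i$. Define a surface $\Sigma$ level by level. Over $[0,1/3]$, move each $f(d_i)$ linearly within $f(R_i)$ onto $d\cap f(R_i)$. Over $[1/3,2/3]$ take $d$, and over $[2/3,1]$ take $d_0\cup d_1$. Then $\Sigma$ is a square with two untwisted bands that return in the opposite order. It is an embedded one-holed torus, independent of $p$ and $q$.

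Consider the simple closed curve on $\Sigma$, transverse to the levels, that runs $q-p$ times over the first band and $p$ times over the second. In each level, both this curve and our orbit consist of $q$ points of $R$ that increase in both coordinates. So the straight-line homotopy between them is an isotopy.

Let $q-p$ and $p$ be the Fibonacci numbers $F_{2n+1}$ and $F_{2n}$, so that $q\geq2^n$. Then the curve is $\psi^n(\gamma)$, for a fixed curve $\gamma$ and a fixed homeomorphism $\psi$ of $\Sigma$ that is the identity on the boundary. Fix a triangulation of $\Sigma$ and a sequence of flips realizing $\psi$. Fix compatible triangulations of the exterior of $\gamma$ in $\Sigma\times I$, and of the complement of $\Sigma\times I$ in the exterior of the orbit of the origin. Glue these two pieces, layering the flips for $\psi^n$ on one end of $\Sigma\times I$ and those for $\psi^{-n}$ on the other. This triangulates $M_{p,q}$ with $O(n)$ tetrahedra. Lemma \ref{lem:large} gives $|\V_{p,q}|\geq c\,2^n$, and shifting $n$ by a constant removes the factor $c$.
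\end{proof}

\begin{corollary}\label{cor:sharp}
For every $n$ there is a closed 3-manifold, triangulated with $O(n)$ tetrahedra, that carries a pseudo-Anosov flow without perfect fits whose veering triangulation has at least $2^n$ tetrahedra.
\end{corollary}

\begin{proof}
The triangulation of $\partial M_{p,q}$ constructed above does not depend on $n$. On each boundary torus fix two slopes at distance at least three in the Farey graph. One of them has intersection number at least two with the degeneracy slope. Filling along such slopes costs $O(1)$ tetrahedra. Fried's construction \cite{Fried} extends the suspension flow over the filling, with at least four prongs at each core. The flow in the complement of the cores is unchanged. So the new flow has no perfect fits and its veering triangulation is $\V_{p,q}$; see also \cite[Theorem 5.1]{AT}.
\end{proof}

\subsection{Further questions}
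By Theorem \ref{thm:sharp}, a veering triangulation cannot always be written out in time polynomial in $t$. On the other hand, our proof shows that it has only $O(t)$ segments, whose lengths have $O(t)$ digits.

\begin{question}\leavevmode
\begin{enumerate}
\item Is the existence of a veering triangulation a problem in \textbf{NP}?
\item What is the least exponential growth rate for which the Main Theorem holds?
\item Does every pseudo-Anosov flow on a closed hyperbolic 3-manifold with $t$ tetrahedra, with or without perfect fits, have a Markov partition with $e^{O(t)}$ rectangles?
\end{enumerate}
\end{question}

\end{document}
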